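\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\def\A{\mathcal A}
\def\L{\mathcal L}
\def\J{\mathcal J}
\def\N{\mathcal N}
\def\vol{\mathrm{Vol}}
\def\gcf{\mathrm{Cvx}_0(\R^n)}
\def\gcp{\mathrm{Cvx}_0^+(\R^n)}

\begin{document}
\title{A Mahler-type Inequality for the Polarity Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the minimum of $s^\A(\varphi)=\int e^{-\varphi}\int e^{-\A\varphi}$
over geometric convex functions, where $\A$ is the polarity transform, and
describe all the minimizers. For the scaled transforms $\alpha\A$ we give
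asymptotically sharp lower bounds on even functions. We also find the minimal
Mahler volume of odd dimensional bodies that are symmetric about an axis.
\end{abstract}

\section{Introduction}
For a convex body $K\subset\R^n$ with the origin in its interior, let
\[
P(K)=\vol_n(K)\,\vol_n(K^\circ),
\]
where $K^\circ$ is the polar body. The Mahler volume $s(K)$ is the minimum of
$P(K-x)$ over interior points $x$. This minimum is attained at a single point,
the Santal\'o point of $K$. Ellipsoids have the largest Mahler volume, by the
Blaschke-Santal\'o inequality. The smallest value was found in the plane by
Mahler \cite{Mahler}, and up to a factor $c^n$ by Bourgain and Milman
\cite{BM}. Dimension three was treated by Iriyeh and Shibata \cite{IS} for
symmetric bodies, and by Chen, Li, Xi and Xu \cite{CLXX} in general. The recent
preprints \cite{O1,O2} settle Mahler's conjectures in all dimensions. Every
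convex body satisfies
\begin{equation}\label{eq-Mahler}
s(K)\ge\frac{(n+1)^{n+1}}{(n!)^2},
\end{equation}
with equality exactly for simplices, and every body with $K=-K$ satisfies
\begin{equation}\label{eq-Mahler-sym}
P(K)\ge\frac{4^n}{n!},
\end{equation}
with equality exactly for Hanner polytopes. By a Hanner polytope we mean an
invertible linear image of a body built from symmetric segments by products and
polarity.

For a convex function, volume is replaced by $\int e^{-\varphi}$, and the usual
duality is the Legendre transform $\L$. The maximum of
$\int e^{-\varphi}\int e^{-\L\varphi}$, after centering, was found in
\cite{Ball,AKM}, and the first lower bound of the form $c^n$ in \cite{KM}.
Fradelizi and Meyer \cite{FM} showed that \eqref{eq-Mahler-sym}, taken in all
dimensions, implies
\begin{equation}\label{eq-FM}
\int e^{-\varphi}\int e^{-\L\varphi}\ge4^n
\qquad\mbox{for even }\varphi .
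\end{equation}
Let $\gcf$ be the class of lower semicontinuous convex functions
$\varphi:\R^n\to[0,\infty]$ with $\varphi(0)=0$. By a theorem of
Artstein-Avidan and Milman \cite{AM}, this class has essentially one duality
other than $\L$, the polarity transform
\[
(\A\varphi)(y)=\inf\left\{t>0\,:\,\iprod xy\le1+t\varphi(x)
\mbox{ for all }x\right\}.
\]
It extends the polarity of bodies, since $\A1_K^\infty=1_{K^\circ}^\infty$,
where the indicator $1_K^\infty$ equals $0$ on $K$ and $+\infty$ elsewhere. Its
Mahler product is
\[
s^\A(\varphi)=\int e^{-\varphi}\int e^{-\A\varphi}.
\]
We consider it on the subclass $\gcp$ where both integrals are positive and
finite.

Artstein-Avidan and Slomka \cite{AS} bounded $s^\A$ from below, and for even
functions also from above. Florentin and Segal \cite{FS} stated the problem of
finding its extremizers, and solved the corresponding problem for the ratio
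$\int e^{-\J\varphi}/\int e^{-\varphi}$, where $\J=\A\L$. Their result and
\eqref{eq-FM} give $s^\A\ge(1-\frac Cn)\frac{4^n}{n!}$ on even functions. That
argument cannot reach the exact value, because their ratio is not maximized by
indicators. Li \cite{Li} proved that extremizers of $s^\A$ exist among even and
among centered functions. Their form was again recorded as open by Gilboa,
Segal and Slomka \cite{GSS}, who introduced the scaled products
\[
s^\A_\alpha(\varphi)=\int e^{-\varphi}\int e^{-\alpha\A\varphi},
\qquad\alpha>0,
\]
and estimated their extreme values up to factors $C^n$.

In this note we solve the minimization problem. Our first theorem reduces it,
with no loss, to convex bodies of the same dimension. Its proof does not use
\eqref{eq-Mahler} or \eqref{eq-Mahler-sym}. We write
$L_z(\varphi)=\{x:\varphi(x)\le z\}$.

\begin{thm}\label{Thm-levels}
Let $n\ge2$ and $0<\alpha\le\max\{1,\frac n{11}\}$. For every $\varphi\in\gcp$,
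\[
\sqrt{s^\A_\alpha(\varphi)}\ \ge\ \frac13\int_{1/4}^{7/4}
\left(\sqrt{P(L_z(\varphi))}+\sqrt{P(L_z(\alpha\A\varphi))}\right)dz .
\]
Equality holds if and only if $\varphi$ is the indicator of a convex body.
\end{thm}

The right hand side is an average. Hence, for any group of orthogonal maps, the
infimum of $s^\A$ over invariant functions equals the infimum of $P$ over
invariant bodies, and only indicators can attain it. The remaining theorems
rely on the results of \cite{O1,O2} quoted above.

\begin{thm}\label{Thm-min}
Let $n\ge2$. Every $\varphi\in\gcp$ satisfies
\[
s^\A(\varphi)\ge\frac{(n+1)^{n+1}}{(n!)^2},
\]
with equality if and only if $\varphi$ is the indicator of a simplex with
centroid at the origin. Every even $\varphi\in\gcp$ satisfies
\[
s^\A(\varphi)\ge\frac{4^n}{n!},
\]
with equality if and only if $\varphi$ is the indicator of a Hanner polytope.
Both statements hold for $s^\A_\alpha$ whenever
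$\alpha\le\max\{1,\frac n{11}\}$.
\end{thm}

For $n=1$ there are additional minimizers (Proposition \ref{prop-line}). For
the Legendre transform on $\gcp$, indicators are in general not minimizers
(Remark \ref{rem-Legendre}).

As $\alpha$ grows, indicators cease to be optimal. For $0\le k\le n$ define, on
$\R^k\times\R^{n-k}$,
\[
\varphi_k(x',x'')=\|x'\|_1+1^\infty_{[-1,1]^{n-k}}(x'').
\]
Then $L_t(\A\varphi_k)=\{\|y'\|_\infty\le t,\ \|y''\|_1\le1\}$, so that
\begin{equation}\label{eq-Vk}
V_k:=s^\A_\alpha(\varphi_k)=\frac{4^n\,k!}{(n-k)!\,\alpha^k},
\qquad
\frac{V_{k+1}}{V_k}=\frac{(k+1)(n-k)}{\alpha}.
\end{equation}
In particular $V_1<V_0=4^n/n!$ when $\alpha>n$, and the range of $\alpha$ in
Theorem \ref{Thm-levels} has the correct order. Our next theorem shows that the
functions $\varphi_k$ govern the minimum for every $\alpha$.

\begin{thm}\label{Thm-asymp}
Let $\lambda_n(\alpha)$ be the infimum of $s^\A_\alpha$ over the even functions
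in $\gcp$. There is a universal constant $c>0$ such that for all $n\ge1$ and
$\alpha>0$,
\[
c\min_{0\le k\le n}V_k\le\lambda_n(\alpha)\le\min_{0\le k\le n}V_k .
\]
Moreover, $\lambda_n(\alpha)/\min_kV_k\to1$ as $\alpha/n\to\infty$, uniformly
in $n$.
\end{thm}

For $n\ll\alpha\ll n^2$ the best $k$ is about $\alpha/n$, and both indicators
and norms miss the minimum by an unbounded factor. We do not determine the
exact minimum in this intermediate range.

Artstein-Avidan \cite{Art} recently proved a sharp Santal\'o inequality for the
volume $\int(1+\varphi)^{-(n+1)}$, which gives $\L\varphi$ and $\A\varphi$ the
same size. It is equivalent to an inequality for bodies in $\R^{n+1}$ whose
horizontal sections are symmetric. Our last theorem is the reverse inequality.

\begin{thm}\label{Thm-axis}
Let $K\subset\R^n\times\R$ be a convex body invariant under
$(x,t)\mapsto(-x,t)$. Then
\[
s(K)\ge\frac{2^{3n+2}\,\Gamma(\frac n2+1)^2}{((n+1)!)^2}.
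\]
Equality holds if and only if $n$ is even and $K$ is the convex hull of
$H_0\times\{t_0\}$ and $H_1\times\{t_1\}$, where $t_0\neq t_1$ and $H_0,H_1$
are Hanner polytopes in complementary subspaces of $\R^n$ of dimension $n/2$.
For odd $n$ the bound is sharp up to a factor $1+O(n^{-2})$.
\end{thm}

For large $n$ this constant is about $\sqrt{\pi/(2n)}$ times the Mahler volume
of the cube in $\R^{n+1}$.

\section{Preliminaries - level sets and profiles}
In this section we express the relevant volumes along rays, and show that on
each ray it is enough to consider truncated linear functions. By the
definitions, for $t>0$,
\begin{equation}\label{eq-levels}
L_t(\A\varphi)=\left\{y:\iprod xy\le1+t\varphi(x)\mbox{ for all }x\right\}
=t\,L_{1/t}(\L\varphi).
\end{equation}
In particular
$L_1(\varphi)^\circ\subseteq L_1(\A\varphi)\subseteq2L_1(\varphi)^\circ$ (see
\cite{AS}). It follows that $\varphi\in\gcp$ exactly when the sets
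$L_z(\varphi)$, $z>0$, are convex bodies with the origin in their interior. The
map $\alpha\A$ is an involution of $\gcp$. Put
$v_\varphi(z)=\vol_n(L_z(\varphi))$, so that
\[
\int e^{-\varphi}=\int_0^\infty v_\varphi(z)e^{-z}dz .
\]
The function $v_\varphi$ is non-decreasing and $v_\varphi(z)/z^n$ is
non-increasing.

A \emph{profile} is a positive, concave, non-decreasing function on
$(0,\infty)$. The profile of $\varphi$ in the direction $\theta\in S^{n-1}$ is
\[
r_\theta(z)=\max\{r\ge0:\varphi(r\theta)\le z\}.
\]
In polar coordinates, $v_\varphi(z)=\frac1n\int_{S^{n-1}}r_\theta(z)^nd\theta$.

\begin{lem}\label{lem-radial}
For $\varphi\in\gcp$ and $t>0$, the radial function of $L_t(\A\varphi)^\circ$
in the direction $\theta$ equals $\sup_{z>0}\frac{r_\theta(z)}{1+tz}$.
\end{lem}
\begin{proof}
By \eqref{eq-levels}, $L_t(\A\varphi)$ is the polar of the set
$U=\{\frac x{1+tz}:z>0,\ \varphi(x)\le z\}$. This set is a fractional linear
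image of a convex set, so it is convex. It contains a neighborhood of the
origin. Thus $L_t(\A\varphi)^\circ$ is the closure of $U$, and has the same
radial function.
\end{proof}

The profiles $\min\{z,a\}$ belong to the truncated norms that appear as
extremizers in \cite{FS}. We will use the fact that their $n$-th powers
generate the $n$-th powers of all profiles.

\begin{lem}\label{lem-mixture}
For every profile $r$ there is a positive measure $\nu$ on $(0,\infty]$ such
that
\begin{equation}\label{eq-mixture}
r(z)^n=r(0^+)^n+\int_{(0,\infty]}\min\{z,a\}^n\,d\nu(a),\qquad z>0.
\end{equation}
\end{lem}
\begin{proof}
Both $r(z)/z$ and the right derivative $r'(z)$ are non-negative, non-increasing
and right continuous. Hence there is a measure $\nu$ with
$\nu((z,\infty])=(r(z)/z)^{n-1}r'(z)$. Then
$r(z)^n-r(0^+)^n=\int_0^znx^{n-1}\nu((x,\infty])dx$, and Fubini's theorem gives
\eqref{eq-mixture}.
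\end{proof}

For $a\in(0,\infty]$, $t>0$ and a positive random variable $X$, we have
\begin{align}
\E\min\{X,a\}^n&=\int_0^anx^{n-1}\,\PP(X>x)\,dx,\label{eq-tail}\\
\sup_{z>0}\left(\frac{\min\{z,a\}}{1+tz}\right)^n
&=\int_0^a\frac{nx^{n-1}}{(1+tx)^{n+1}}\,dx .\label{eq-sup}
\end{align}
Indeed, both sides of \eqref{eq-sup} equal $(t+1/a)^{-n}$.

\begin{lem}\label{lem-sup}
For every profile $r$ and every $t>0$,
\[
\sup_{z>0}\left(\frac{r(z)}{1+tz}\right)^n\le
(n+1)t\int_0^\infty\frac{r(z)^n}{(1+tz)^{n+2}}\,dz .
\]
Equality implies that $r(z)=\min\{c_0,c_1z\}$ for some $c_0,c_1\in(0,\infty]$.
\end{lem}
\begin{proof}
The two sides agree for constants. They also agree for $\min\{z,a\}$, by
\eqref{eq-tail} and \eqref{eq-sup}. The left hand side is sublinear in $r^n$
and the right hand side is linear, so the inequality follows from
\eqref{eq-mixture}.

After division by $(1+tz)^n$, the identity \eqref{eq-mixture} extends
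continuously to $z\in[0,\infty]$. The constant term, if present, is then
maximal only at $z=0$, and the term with parameter $a$ only at $z=a$. Equality
requires a common maximum point, so only one term can be present.
\end{proof}

\section{Characterization of minimizers of $s^\A$}
In this section we prove Theorems \ref{Thm-levels} and \ref{Thm-min}. A
function $\varphi$ gives rise to two families of bodies: its own level sets,
and the polars of the level sets of $\alpha\A\varphi$. We bound
$\int e^{-\varphi}$ from below by an average that gives the two families equal
weight. Since duality exchanges the families, the Cauchy-Schwarz inequality
then pairs each body with its polar.

Throughout the section, $Z$ is uniformly distributed on $[\frac14,\frac74]$.

\begin{lem}\label{lem-scalar}
Let $n\ge2$ and $0<\alpha\le\max\{1,\frac n{11}\}$, and set
\[
m(x)=2e^{-x}-\PP(Z>x)-\E\left(1+\frac{xZ}\alpha\right)^{-(n+1)}.
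\]
Then $\int_0^anx^{n-1}m(x)dx>0$ for every $a\in(0,\infty]$.
\end{lem}
\begin{proof}
We first show that $m>0$ on $(0,\frac74]$. We have $\alpha\le\frac{n+1}3$ and
$\frac{n+1}3\ge1$, so Bernoulli's inequality gives
$(1+xZ/\alpha)^{n+1}\ge(1+xZ)^3$. Therefore $e^xm(x)\ge2-Q(x)-R(x)$, where
\[
Q(x)=e^x\,\PP(Z>x),\qquad
R(x)=e^x\,\E(1+xZ)^{-3}=\frac{e^x(1+x)}{(1+\frac x4)^2(1+\frac{7x}4)^2}.
\]
The function $R$ is convex, being an average of log-convex functions, and
\[
R(0)=1,\qquad R(\tfrac14)<0.69,\qquad R(\tfrac12)<0.56,\qquad
R(\tfrac74)<0.47 .
\]
We check that $Q+R<2$ on three intervals.
\begin{enumerate}
\item On $(0,\frac14]$ we have $Q=e^x$, so $Q+R$ is convex. It equals $2$ at
$0$, and is less than $1.29+0.69$ at $\frac14$.
\item On $[\frac14,\frac12]$ the function $Q=\frac16e^x(7-4x)$ is concave, so
it lies below its tangent $T(x)=e^{1/4}(1+\frac13(x-\frac14))$. The convex
function $T+R$ is less than $1.29+0.69$ at $\frac14$, and less than $1.40+0.56$
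at $\frac12$.
\item On $[\frac12,\frac74]$ we have $Q\le Q(\frac34)<1.42$ and $R<0.56$.
\end{enumerate}

On $[\frac74,\infty)$ the function $e^xm(x)$ is concave, and it is positive at
$\frac74$. Thus $m$ changes sign at most once on $(0,\infty)$, from positive to
negative, and it is enough to consider $a=\infty$. By \eqref{eq-tail} and
\eqref{eq-sup},
\[
\int_0^\infty nx^{n-1}m(x)dx=2\,n!-\E Z^n-\alpha^n\,\E Z^{-n}.
\]
Since $\E Z^2=\frac{19}{16}$, we have
$\E Z^n\le\frac{19}{16}(\frac74)^{n-2}\le\frac{19}{32}n!$. Also
\[
\alpha^n\,\E Z^{-n}<\frac{(4\alpha)^n}{6(n-1)}\le\frac43\,n!.
\]
For $\alpha\le1$ the last step is the inequality $4^n\le8(n-1)n!$. For
$\alpha\le\frac n{11}$ it follows from $(4\alpha)^n\le(n/e)^n\le n!$. As
$\frac{19}{32}+\frac43<2$, the lemma follows.
\end{proof}

\begin{prop}\label{prop-two}
Let $n$ and $\alpha$ be as in Lemma \ref{lem-scalar}. For every
$\varphi\in\gcp$,
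\[
2\int e^{-\varphi}\ge
\E\Big[\vol_n\left(L_Z(\varphi)\right)+
\vol_n\left(L_Z(\alpha\A\varphi)^\circ\right)\Big].
\]
Equality holds only if $\varphi$ is an indicator.
\end{prop}
\begin{proof}
Let $r$ be a profile, and let $\nu$ be its measure from Lemma
\ref{lem-mixture}. The constant term of \eqref{eq-mixture} cancels in the
following expression, so \eqref{eq-tail} and \eqref{eq-sup} give
\begin{multline*}
2\int_0^\infty r(z)^ne^{-z}dz-\E\,r(Z)^n
-\E\sup_{z>0}\left(\frac{r(z)}{1+zZ/\alpha}\right)^n\\
\ge\int_{(0,\infty]}\left(\int_0^anx^{n-1}m(x)dx\right)d\nu(a).
\end{multline*}
By Lemma \ref{lem-scalar} the right hand side is non-negative, and it vanishes
only if $r$ is constant. Take $r=r_\theta$ and integrate over the sphere. Since
$L_Z(\alpha\A\varphi)=L_{Z/\alpha}(\A\varphi)$, Lemma \ref{lem-radial} yields
the inequality.

If equality holds then almost every $r_\theta$ is constant. The nested bodies
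$L_z(\varphi)$, $z>0$, then have the same volume. Hence they coincide, and
$\varphi$ is an indicator.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-levels}.}
Put $K_z=L_z(\varphi)$ and $T_z=L_z(\alpha\A\varphi)$. We apply Proposition
\ref{prop-two} to $\varphi$ and to $\alpha\A\varphi$, and then use the
Cauchy-Schwarz inequality:
\begin{align*}
4s^\A_\alpha(\varphi)
&\ge\E\big[\vol_n(K_Z)+\vol_n(T_Z^\circ)\big]\cdot
\E\big[\vol_n(K_Z^\circ)+\vol_n(T_Z)\big]\\
&\ge\left(\E\left[\sqrt{P(K_Z)}+\sqrt{P(T_Z)}\right]\right)^2 .
\end{align*}
This is the required bound, because $Z$ has density $\frac23$. By Proposition
\ref{prop-two}, equality forces $\varphi$ to be an indicator. Conversely, for
$\varphi=1_K^\infty$ both sides of the bound equal $\sqrt{P(K)}$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm-min}.}
Insert \eqref{eq-Mahler} in Theorem \ref{Thm-levels}, using $P\ge s$. Equality
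holds exactly when $\varphi=1_K^\infty$ and $K$ is a simplex whose Santal\'o
point, which is its centroid, is the origin. If $\varphi$ is even then the
level sets of $\varphi$ and of $\A\varphi$ are symmetric, and we use
\eqref{eq-Mahler-sym} instead.\qed

\medskip
The one dimensional case needs a different argument.

\begin{prop}\label{prop-line}
For $n=1$ we have $s^\A(\varphi)\ge4$. Equality holds if and only if $\varphi$
is either linear or an indicator on each half line, and the integrals of
$e^{-\varphi}$ over the two half lines are equal.
\end{prop}
\begin{proof}
Let $r$ and $\rho(t)=\inf_z\frac{1+tz}{r(z)}$ be the profiles of $\varphi$ and
$\A\varphi$ on one half line, and put $I(r)=2\int_0^\infty r(z)(1+z)^{-3}dz$.
The closure $H$ of
\[
\left\{\frac{(x,1-z)}{1+z}\,:\,z>0,\ 0\le x\le r(z)\right\}
\]
is convex and has area $I(r)$. It contains $\{0\}\times[-1,1]$ and lies in
$[0,\infty)\times[-1,1]$, so $H\cup(-H)$ is convex. The right half of the polar
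of this body is given by $|u|\le1$ and $0\le y\le(1-u)\rho(\frac{1+u}{1-u})$,
and has area $2I(\rho)$. The planar case of \eqref{eq-Mahler-sym}, which is due
to Mahler, gives $I(r)I(\rho)\ge1$.

Since $1-e^{-a}>\frac a{1+a}$ for $0<a<\infty$, Lemma \ref{lem-mixture} gives
$\int_0^\infty r(z)e^{-z}dz\ge I(r)$, with equality exactly for affine $r$.
Both $r$ and $\rho$ are affine only if $r$ is constant or linear. So on each
half line the product of the two integrals is at least $1$, with equality
exactly in these two cases. The Cauchy-Schwarz inequality for the two half
lines, with its equality condition, completes the proof.
\end{proof}

\begin{rem}\label{rem-Legendre}
The Legendre product of $1_K^\infty$ is $n!\,P(K)$, which by \eqref{eq-Mahler}
is at least a constant times $\sqrt n\,e^n$. Other functions in $\gcp$ have a
smaller product. Let $\beta(x)=\max\{0,-x_1,\dots,-x_n\}$. On $[-1,\infty)^n$
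put
\[
\eta(x)=\sum x_i+\tfrac n2\beta(x),\qquad
\zeta(x)=\max\left\{0,\sum x_i+\tfrac n2\right\},
\]
and let both functions be $+\infty$ elsewhere. Then $\varphi=\max\{0,\eta\}$
belongs to $\gcp$, and $\eta\le\varphi\le\zeta$. Writing
$\zeta=\max_{0\le u\le1}u(\sum x_i+\frac n2)$ and using the minimax theorem, we
find $\L\zeta(y)=\eta(-y)$. Also
$\int_{\{\beta\le u\}}e^{-\sum x_i}dx=e^{nu}$, so $\int e^{-\eta}=2e^{n/2}-1$.
Hence $\int e^{-\varphi}\int e^{-\L\varphi}<4e^n$.
\end{rem}

\section{Asymptotically sharp bounds for $s^\A_\alpha$}
This section is devoted to Theorem \ref{Thm-asymp}. Throughout,
$\varphi\in\gcp$ is even and $\psi=\alpha\A\varphi$. We denote by $G_j$ a random
variable with density $z^{j-1}e^{-z}/(j-1)!$. Random variables in the same
formula are independent.

For an integer $N\ge1$ and $\sigma>0$ we use two probability densities on
$(0,\infty)$,
\[
p_\sigma(z)=\frac N\sigma\left(1-\frac z\sigma\right)^{N-1}1_{(0,\sigma)}(z),
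\qquad
q_\sigma(z)=\mathrm{const}\cdot\frac{z^N}{(z+\alpha/\sigma)^{N+n+2}}.
\]
The second is the density of $\frac\alpha\sigma\,G_{N+1}/G_{n+1}$. Lifting a
function to a body in $\R^{n+N}$ and letting $N\to\infty$ is the method of
\cite{AKM,FM}. Here it is important to keep $N$ as a free parameter.

\begin{prop}\label{prop-N}
For every $N\ge1$ and $\sigma>0$,
\[
\int_0^\infty v_\varphi\,p_\sigma\cdot\int_0^\infty v_\psi\,q_\sigma
\ge\frac{4^n}{n!}.
\]
\end{prop}
\begin{proof}
The symmetric convex body
$B=\{(x,\xi)\in\R^n\times\R^N:\varphi(x)+\sigma\|\xi\|_\infty\le\sigma\}$ has
volume $2^N\int(1-\varphi/\sigma)_+^N=2^N\int v_\varphi p_\sigma$. Every
$(y,\eta)\in B^\circ$ has $\|\eta\|_1\le1$. Suppose that $u=\|\eta\|_1\in(0,1)$.
The support function $f(z)=\max\{\iprod xy:x\in L_z(\varphi)\}$ is concave in
$z$, and
\[
f(z)\le1-u+uz/\sigma\qquad\mbox{for }0<z\le\sigma .
\]
Since $f(\sigma)\le1$, some line $1-u'+u'z/\sigma$ lies above $f$ on all of
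$(0,\infty)$. We have $u'\le1$ because $f\ge0$. We may assume $u'\ge u$, since
otherwise the line with parameter $u$ also lies above $f$ everywhere.

Put $t(u)=\frac u{\sigma(1-u)}$. If $u'<1$, then \eqref{eq-levels} gives
$y\in(1+\sigma t)^{-1}L_t(\A\varphi)$ for $t=t(u')$. If $u'=1$, it gives
$y\in(\sigma t)^{-1}L_t(\A\varphi)$ for all $t>0$. So the radial function of
the section of $B^\circ$ at $\eta$ is at most
$\sup_{t\ge t(u)}\frac{\rho(t)}{1+\sigma t}$, where $\rho$ is the profile of
$\A\varphi$ in the given direction. We claim that
\begin{multline*}
\int_0^1Nu^{N-1}\sup_{t\ge t(u)}\left(\frac{\rho(t)}{1+\sigma t}\right)^ndu\\
\le(N+n+1)\int_0^1u^N(1-u)^n\rho(t(u))^n\,du .
\end{multline*}
For $\rho=\min\{t,a\}$ with $a=t(b)$, the two sides divided by $a^n$ are
\begin{gather*}
b^N(1-b)^n+N\int_b^1u^{N-1}(1-u)^ndu,\\
b^{N+1}(1-b)^n+(N+n+1)\int_b^1u^N(1-u)^ndu .
\end{gather*}
They are equal, as both vanish at $b=1$ and have derivative
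$-nb^N(1-b)^{n-1}$. Constant and linear $\rho$ are limiting cases, and the
claim follows from Lemma \ref{lem-mixture}.

The unit ball of $\ell_1^N$ has volume $2^N/N!$. Integrating the claim over the
sphere and substituting $z=\alpha t(u)$, we get
\[
\vol_{n+N}(B^\circ)\le\frac{2^N\,n!}{(N+n)!}\int_0^\infty v_\psi\,q_\sigma .
\]
It remains to apply \eqref{eq-Mahler-sym} to $B$.
\end{proof}

Let $\mu_\varphi$ be the probability measure with density proportional to
$v_\varphi(z)e^{-z}$, and define $\mu_\psi$ in the same way. Proposition
\ref{prop-N} then reads
\begin{equation}\label{eq-finite}
s^\A_\alpha(\varphi)\int p_\sigma(z)e^zd\mu_\varphi
\int q_\sigma(z)e^zd\mu_\psi\ge V_0 .
\end{equation}
By \eqref{eq-levels} we have
$\int e^{-\L\varphi}=n!\,\E\,v_\psi(\alpha/G_{n+1})$. Thus \eqref{eq-FM}, which
is the limit $\sigma=N\to\infty$ of the proposition, reads
\begin{equation}\label{eq-infinite}
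s^\A_\alpha(\varphi)\int H\,d\mu_\psi\ge V_0,\qquad
H(z)=\frac{\alpha^{n+1}}{n!}\,z^{-(n+2)}e^{z-\alpha/z}.
\end{equation}
Direct integration gives
\begin{equation}\label{eq-moments}
\E H(G_{j+1})=V_0/V_j,\qquad j=0,\dots,n .
\end{equation}
The derivative of $H$ has the sign of $z^2-(n+2)z+\alpha$. When
$\alpha<(n+2)^2/4$, we denote the smaller root by $z_0$, so that
\[
\alpha=z_0(n+2-z_0).
\]
In this case $H$ decreases on $[z_0,n+2-z_0]$ and increases elsewhere.

The first part of the next lemma is the single sign change argument of
\cite{FS,GSS}.

\begin{lem}\label{lem-mu}
\begin{enumerate}
\item[(i)] Let $h\ge0$ satisfy $h\le D$ on $(0,z_1)$ and $h\ge D$ on
$(z_1,\infty)$, for some $z_1>0$. If $\E h(G_{n+1})\le D$, then
$\int h\,d\mu_\psi\le D$.
\item[(ii)] Let $z_*\ge0$ be a maximum point of $v_\psi(z)e^{-z}$. The density
of $\mu_\psi$ is at most $\left(1+\frac{z-z_*}n\right)^ne^{z_*-z}$.
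\end{enumerate}
\end{lem}
\begin{proof}
Since $v_\psi(z)/z^n$ is non-increasing,
\[
\int_0^\infty v_\psi\,(h-D)e^{-z}dz\le
\frac{v_\psi(z_1)}{z_1^n}\int_0^\infty z^n(h-D)e^{-z}dz\le0,
\]
which proves (i). By the Brunn-Minkowski inequality $v_\psi^{1/n}$ is concave.
It lies below $v_\psi(z_*)^{1/n}e^{(z-z_*)/n}$ and touches it at $z_*$, so it
lies below the tangent there. Since $v_\psi$ is non-decreasing,
$v_\psi(z_*)e^{-z_*}\le\int e^{-\psi}$, and (ii) follows.
\end{proof}

The next lemma is the main step. We choose $N$ so that the two weights in
\eqref{eq-finite} have the same width, and then average over $\sigma$.

\begin{lem}\label{lem-main}
For every $\kappa\in[0,\frac13)$ there is $\eps\in(0,\frac16)$ with the
following property. Consider a sequence of triples $(n,\alpha,\varphi)$ along
which $z_0\to\infty$, $z_0/n\to\kappa$ and $z_*\le z_0+\eps n$. Then
$s^\A_\alpha(\varphi)\ge(1-o(1))V_k$, where $k=\lfloor z_0\rfloor$.
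\end{lem}
\begin{proof}
Choose $\eps\in(0,\frac16)$ with $\int_\kappa^{2/5}\ell(u)du\le-3\eps$, where
\[
\ell(u)=\frac{(1-\kappa)(\kappa-u)}{2u\,(1-\kappa+u)(\frac12-\kappa+u)}.
\]
Put $N=\lceil k/(1-2\kappa)\rceil$ and
$\delta=\frac1{2(1-\kappa)}\in[\frac12,\frac34)$. Then
\begin{equation}\label{eq-variances}
\frac N{N+k}\to\delta,\qquad\frac k{N+k}+\frac k{n-k}\to\delta .
\end{equation}
We use the variables $\tau$ and $w$ given by $\sigma=(N+k)e^{\tau/\sqrt k}$ and
$z=ke^{w/\sqrt k}$.

\smallskip\noindent\emph{Normalization.} Set
\begin{align*}
b&=\frac1{k!}\int z^kp_\sigma=\frac{\sigma^kN!}{(N+k)!},&
f_\tau&=\frac{p_\sigma e^z}b,\\
d&=\frac1{k!}\int z^kq_\sigma
=\frac{\alpha^k(N+k)!\,(n-k)!}{\sigma^kN!\,n!\,k!},&
h_\tau&=\frac{q_\sigma e^z}d .
\end{align*}
Since $bd=V_0/V_k$, inequality \eqref{eq-finite} becomes
\begin{equation}\label{eq-tau}
s^\A_\alpha(\varphi)\int f_\tau\,d\mu_\varphi\int h_\tau\,d\mu_\psi\ge V_k .
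\end{equation}
Let $Y$ have the distribution $\mathrm{Beta}(k+1,N)$. Then $f_\tau$ and
$h_\tau$ are the densities of
\[
\sigma Y\qquad\mbox{and}\qquad
\frac\alpha\sigma\cdot\frac{G_{N+k+1}}{G_{n-k+1}}
\]
with respect to the law of $G_{k+1}$. Let $\pi$ be the density of $\tau$ when
$\sigma$ is distributed as $G_{N+k+1}$. The product $G_{N+k+1}Y$ is distributed
as $G_{k+1}$, and therefore
\begin{equation}\label{eq-exact}
\int_\R\pi(\tau)f_\tau(z)\,d\tau=1\qquad\mbox{for }z>0 .
\end{equation}
Fix $R>0$. We shall prove that
\begin{equation}\label{eq-approx}
\int_{-R}^R\pi(\tau)\int h_\tau\,d\mu_\psi\,d\tau\le1+o(1).
\end{equation}
All the estimates below are uniform in $|\tau|\le R$.

\smallskip\noindent\emph{The range $z\le2n/5$.} Let $\N_s$ be the centered
Gaussian density of variance $s$. Note that
$\alpha/(n-k+1)=k(1+O(1/k))$. By the central limit theorem and
\eqref{eq-variances}, the laws of the two random variables displayed above and
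of $G_{k+1}$, written in the variable $w$, converge to $\N_\delta(w-\tau)$,
$\N_\delta(w+\tau)$ and $\N_1(w)$. Here $\tau$ acts by an exact translation.
Similarly $\pi$ converges to $\N_{1-\delta}$. All these densities are
log-concave, so the convergence is locally uniform. In particular,
\[
h_\tau\longrightarrow\frac{\N_\delta(w+\tau)}{\N_1(w)}
\qquad\mbox{locally uniformly in }w .
\]
The limit is at least $\delta^{-1/2}>1$ at $w=-\tau$. Since $\delta<1$, we may
fix $W>R$ such that it is less than $\frac12$ at $w=\pm W$. Thus, for large
$k$, the function $h_\tau$ is less than $1$ at $w=\pm W$ and has a local
maximum in between.

The derivative of $h_\tau$ in $z$ has the sign of
\[
(N+z)(z+\alpha/\sigma)-(N+n+2)z .
\]
The local maximum must be the smaller root of this quadratic, which is
therefore $(1+o(1))k$. The product of the roots is $N\alpha/\sigma$, so the
larger root is $(1+o(1))\delta(1-\kappa)n=(1+o(1))n/2$. Consequently $h_\tau<1$
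whenever $|w|\ge W$ and $z\le2n/5$. For $|w|\le W$ we use the locally uniform
convergence and $\N_{1-\delta}*\N_\delta=\N_1$. Altogether,
\[
\int_{-R}^R\pi(\tau)h_\tau(z)\,d\tau\le1+o(1)
\qquad\mbox{uniformly in }z\le2n/5 .
\]

\smallskip\noindent\emph{The range $z\ge2n/5$.} Here the density of $\mu_\psi$
is at most
\[
e^{\eps n}\left(1+\frac{z-z_0}n\right)^ne^{z_0-z}.
\]
If $z_*\ge z_0$, this is immediate from Lemma \ref{lem-mu}(ii). If $z_*<z_0$,
it holds because the bound in that lemma increases with $z_*$ as long as
$z_*\le z$. Put
\[
\Phi(z)=z^2\left(1+\frac{z-z_0}n\right)^ne^{z_0-z}\,h_\tau(z).
\]
Then $\Phi(z_0)=O(n^2)$, and
\[
\frac{\Phi'(z)}{\Phi(z)}=
\frac{N+2}z+\frac n{n-z_0+z}-\frac{N+n+2}{z+\alpha/\sigma}.
\]
We have $\frac Nn\to\frac\kappa{1-2\kappa}$ and
$\frac\alpha{\sigma n}\to\frac12-\kappa$. Hence, at $z=nu\ge z_0$, this
expression is $O(\min\{1,u^{-2}\})$, and for $u>\kappa$ it converges to
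$\ell(u)<0$. By dominated convergence,
$\frac1n\log\frac{\Phi(nu)}{\Phi(z_0)}\to\int_\kappa^u\ell\le-3\eps$ uniformly
in $u\ge\frac25$. It follows that
\[
\int_{2n/5}^\infty h_\tau\,d\mu_\psi\le
e^{\eps n}\int_{2n/5}^\infty\frac{\Phi(z)}{z^2}\,dz=O(ne^{-\eps n}).
\]
This proves \eqref{eq-approx}.

Finally, take square roots in \eqref{eq-tau} and integrate against $\pi$ over
$[-R,R]$. The Cauchy-Schwarz inequality, \eqref{eq-exact} and \eqref{eq-approx}
give
\[
V_k\left(\int_{-R}^R\pi\right)^2\le(1+o(1))\,s^\A_\alpha(\varphi).
\]
Since $\pi\to\N_{1-\delta}$ and $R$ is arbitrary, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-asymp}.}
The upper bound is \eqref{eq-Vk}. Put $D=V_0/\min_jV_j$, and consider any
sequence $(n,\alpha,\varphi)$ with $\alpha/n\to\infty$. We show that
$s^\A_\alpha(\varphi)\ge(1-o(1))\min_jV_j$. We may pass to subsequences freely.

If $\alpha\ge(n+2)^2/4$, then $H$ increases from $0$ to $\infty$. Lemma
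\ref{lem-mu}(i) and \eqref{eq-moments} give $\int Hd\mu_\psi\le D$, and we
conclude by \eqref{eq-infinite}. Otherwise $z_0\ge\alpha/(n+2)\to\infty$. Hence
$n\to\infty$, and we may assume that $z_0/n\to\kappa\in[0,\frac12]$.

Suppose that $\kappa\ge\frac13$. By Stirling's formula,
\[
\left(\frac{H(z_0)}{V_0/V_n}\right)^{1/n}
=\left(\alpha\,n!\,z_0^{-(n+2)}e^{2z_0-n-2}\right)^{1/n}
\longrightarrow\frac{e^{2\kappa-2}}\kappa\le3e^{-4/3}<1 .
\]
So eventually $H(z_0)\le D$, and Lemma \ref{lem-mu}(i) applies as before. (Up
to this point the argument follows \cite{GSS}.)

Suppose that $\kappa<\frac13$, and take $\eps$ from Lemma \ref{lem-main}. That
lemma covers the case $z_*\le z_0+\eps n$, so assume that $z_*>z_0+\eps n$. Put
$J=z_0+\eps n/2$, which is eventually at most $n/2$. By Lemma \ref{lem-mu}(ii),
the density of $\mu_\psi$ on $(0,J)$ is exponentially small in $n$. For
$z\le n/2$, Markov's inequality gives $\sum_{j=0}^nz^je^{-z}/j!\ge\frac12$.
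Summing \eqref{eq-moments} over $j$, we get $\int_0^JH(z)dz\le2(n+1)D$.
Therefore
\[
\int_0^JH\,d\mu_\psi=o(D).
\]
For $j=\lfloor z_0+\eps n/4\rfloor$, the variable $G_{j+1}$ lies in $[z_0,J]$
with probability $1-o(1)$. As $H$ decreases on this interval,
\eqref{eq-moments} gives $H(J)\le(1+o(1))D$. Now apply Lemma \ref{lem-mu}(i) to
$H\cdot1_{[J,\infty)}$, with the constant $\max\{D,H(J)\}$. We obtain
$\int Hd\mu_\psi\le(1+o(1))D$, and again conclude by \eqref{eq-infinite}. This
proves the asymptotic statement.

In particular there is a universal $C\ge1$ such that
$\lambda_n(\alpha)\ge\frac12\min_jV_j$ for $\alpha\ge Cn$. At $\alpha=Cn$ the
ratios in \eqref{eq-Vk} are all at least $1/C$, and at most $4C$ of them are
less than $1$. Since $\lambda_n$ is non-increasing, for $\alpha\le Cn$ we get
$\lambda_n(\alpha)\ge\lambda_n(Cn)\ge\frac12C^{-4C}V_0$. As
$V_0\ge\min_jV_j$, the lower bound follows.\qed

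\section{Bodies with an axis of symmetry}
We now turn to Theorem \ref{Thm-axis}. The Santal\'o point of $K$ is unique, so
it lies on the axis $\{0\}\times\R$. Place the origin at any interior point of
$K$ on the axis. By symmetry, the section of $K$ by the axis equals its
projection to the axis. Denote this segment by $[-a,b]$, and put $\beta=b/a$.
The set
\[
\left\{(x,z)\in\R^n\times[0,\infty)\,:\,(x,\,b-az)\in(1+z)K\right\}
\]
is closed and convex, and contains the ray $\{0\}\times[0,\infty)$. It is the
epi-graph of an even function $\varphi\in\gcp$. For $a=b=1$ this is, up to
normalization, the projective correspondence used in \cite{Art}. For
$\lambda>0$ put
\[
A(\lambda)=\int e^{-\lambda\varphi},\qquad
B(\lambda)=\int e^{-\lambda\L\varphi}.
\]

\begin{lem}\label{lem-axis}
With this notation,
\[
P(K)=\frac{(1+\beta)^{n+2}}{((n+1)!)^2}
\int_0^\infty\lambda^ne^{-\lambda}A(\lambda)\,d\lambda
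\int_0^\infty\lambda^ne^{-\beta\lambda}B(\lambda)\,d\lambda .
\]
\end{lem}
\begin{proof}
The section of $K$ at height $\frac{b-az}{1+z}$ is $\frac1{1+z}L_z(\varphi)$.
Hence
\[
\vol_{n+1}(K)=(a+b)\int_0^\infty\frac{v_\varphi(z)\,dz}{(1+z)^{n+2}}
=\frac{a+b}{n+1}\int(1+\varphi)^{-(n+1)} .
\]
A point $(y,u)$ with $-\frac1a<u<\frac1b$ belongs to $K^\circ$ exactly when
$\iprod xy\le(1-bu)+(1+au)\varphi(x)$ for all $x$. So the section of $K^\circ$
at height $u=\frac{1-t}{b+at}$ is $\frac{a+b}{b+at}L_t(\L\varphi)$, and
\[
\vol_{n+1}(K^\circ)
=(a+b)^{n+1}\int_0^\infty\frac{v_{\L\varphi}(t)\,dt}{(b+at)^{n+2}}
=\frac{(a+b)^{n+1}}{(n+1)a^{n+2}}\int(\beta+\L\varphi)^{-(n+1)} .
\]
Multiply the two formulas, and use
$s^{-(n+1)}=\frac1{n!}\int_0^\infty\lambda^ne^{-\lambda s}d\lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm-axis}.}
Inequality \eqref{eq-FM} for $\lambda\varphi$ says that
$A(\lambda)B(\lambda)\ge(4/\lambda)^n$. By Lemma \ref{lem-axis} and the
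Cauchy-Schwarz inequality,
\[
P(K)\ge\frac{4^n(1+\beta)^{n+2}}{((n+1)!)^2}
\left(\int_0^\infty\lambda^{n/2}e^{-\frac{1+\beta}2\lambda}d\lambda\right)^2
=\frac{2^{3n+2}\,\Gamma(\frac n2+1)^2}{((n+1)!)^2}.
\]

Suppose that equality holds, and put $k=n/2$. Then
$A(\lambda)B(\lambda)=(4/\lambda)^n$ for all $\lambda$, and $e^{-\lambda}A$ is
proportional to $e^{-\beta\lambda}B$. Thus $A$ is proportional to
$\lambda^{-k}e^{(1-\beta)\lambda/2}$. Since $A$ is non-increasing and
$\lambda^nA$ is non-decreasing, $\beta=1$. By the uniqueness of the Laplace
transform and by \eqref{eq-levels},
\[
v_\varphi(z)=c'z^k,\qquad v_{\L\varphi}(t)=v_{\A\varphi}(t)=c''t^k,\qquad
c'c''\,\Gamma(k+1)^2=4^n .
\]
Lemmas \ref{lem-radial} and \ref{lem-sup}, applied to $\A\varphi$, give
\[
P(L_1(\varphi))\le c'c''(n+1)\int_0^\infty\frac{t^k\,dt}{(1+t)^{n+2}}
=\frac{4^n}{n!}.
\]
By \eqref{eq-Mahler-sym} this is an equality. So in almost every direction
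$\theta$, the profile of $\A\varphi$ has the form $\min\{c_0,c_1t\}$. By Lemma
\ref{lem-radial}, the support function of $L_z(\varphi)$ at such a $\theta$
equals $\frac1{c_0}+\frac z{c_1}$. By continuity, it is affine in $z$ for every
$\theta$. Its two coefficients are limits of support functions, as $z\to0$ and
$z\to\infty$. Hence
\[
L_z(\varphi)=H_0+zH_1
\]
for symmetric compact convex sets $H_0,H_1$ which together span $\R^n$. The
volume of $H_0+zH_1$ is a polynomial in $z$. The coefficient of $z^j$ is
positive exactly when $n-\dim H_0\le j\le\dim H_1$, by the criterion for
positivity of mixed volumes \cite[Section 5.1]{Sch}. Therefore $k$ is an
integer, and $H_0,H_1$ span complementary subspaces of dimension $k$. Now
\[
\frac{4^n}{n!}=P(H_0+H_1)=\frac{(k!)^2}{n!}P(H_0)P(H_1),
\]
and \eqref{eq-Mahler-sym} shows that $H_0$ and $H_1$ are Hanner polytopes. The
sections of $K$ are $\frac1{1+z}(H_0+zH_1)$, so $K$ is the convex hull of
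$H_0\times\{b\}$ and $H_1\times\{-a\}$.

Conversely, let $K$ be such a convex hull, with Hanner polytopes in
complementary subspaces of arbitrary dimensions $\dim H_1=k$ and
$\dim H_0=n-k$. Then $A(\lambda)=A(1)\lambda^{-k}$,
$B(\lambda)=B(1)\lambda^{k-n}$ and $A(1)B(1)=4^n$. By Lemma \ref{lem-axis},
\[
s(K)=\frac{4^nk!\,(n-k)!}{((n+1)!)^2}\,
\min_{\beta>0}\frac{(1+\beta)^{n+2}}{\beta^{k+1}}
=\frac{4^n(n+2)^{n+2}}{((n+1)!)^2}\,e^{g(k)+g(n-k)},
\]
where $g(x)=\log\Gamma(x+1)-(x+1)\log(x+1)$. At $k=n/2$ the last expression
equals the lower bound. For odd $n$ take $k=(n-1)/2$. Since $g''(x)=O(x^{-2})$,
the expression then exceeds the lower bound by a factor $1+O(n^{-2})$.\qed

\end{document}
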